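\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Existence, Uniqueness and Attractivity of Traveling Waves in Spatially Periodic Nonlocal Equations without the KPP Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We study invasion fronts of nonlocal dispersal equations in spatially periodic habitats of any dimension. Traveling waves of such equations have been obtained for KPP reactions and, on the line, for monostable reactions that are weak compared with dispersal. We treat monostable, ignition and bistable reactions of arbitrary size. We show that when a linearly stable positive state invades with a positive speed $c^*$, there is a continuous, strictly monotone traveling wave with speed $c^*$. It is unique up to translation and gives the asymptotic shape of all solutions with step-like initial data. In the monostable case each larger speed carries exactly one wave, which is stable. The usual hypothesis that the linearization at zero has a principal eigenvalue is used only for these faster waves and when $c^*$ is linearly determined.

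\section{Introduction}

This paper develops a theory of traveling waves for spatially periodic nonlocal equations whose reaction term need not be of KPP type.

The standard model for a population that moves by diffusion is
\begin{equation}\label{local}
u_t=\Delta u+F(x,u),\qquad x\in\R^N.
\end{equation}
When individuals jump over a finite distance, it is replaced by
\begin{equation}\label{main}
u_t=\K u-u+F(x,u),\qquad (\K u)(t,x)=\int_{\R^N}k(y-x)u(t,y)\,dy .
\end{equation}
Here $k$ is an even $C^1$ probability density, positive for $|z|<R$ and zero for $|z|\ge R$. Periodicity refers to a lattice $\Lambda=p_1\mathbb Z\times\dots\times p_N\mathbb Z$, and $X_p$ is the space of continuous periodic functions. The following two hypotheses are always in force.

\medskip
\noindent{\bf (H1)} {\it $F\in C^1(\R^N\times\R)$ is periodic in $x$, and $F(x,0)=0$.}

\smallskip
\noindent{\bf (H2)} {\it \eqref{main} has a positive stationary solution $u^+\in X_p$, and the spectrum of $\K-I+F_u(\cdot,u^+)$ on $X_p$ lies in the open left half plane.}
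\medskip

\noindent The next one is assumed only where it is mentioned.

\medskip
\noindent{\bf (H3)} {\it $\K-I+F_u(\cdot,0)$ has a positive eigenfunction in $X_p$.}
\medskip

Hypothesis (H3) can fail. It holds if the oscillation of $F_u(\cdot,0)$ is less than $1$, or if $N\le2$ and $F_u(\cdot,0)$ is $C^2$ (see \cite{SZ0}).

Waves of \eqref{local} have been studied for all the usual types of reaction. See \cite{BH1}, \cite{We} for their existence in the monostable and ignition cases, \cite{DHZ}, \cite{Du} for the bistable case, and \cite{Guo}, \cite{Ha}, \cite{HR} for uniqueness and stability in the monostable case. Convergence to a wave from step data goes back to Kolmogorov, Petrovskii and Piskunov \cite{KPP}. It was extended to general periodic reactions on the line in \cite{DGM} by counting zeros. For waves of \eqref{main} with $F$ independent of $x$, see \cite{BFRW}, \cite{Ch}, \cite{CD}.

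For the periodic equation \eqref{main}, the theory has relied on the KPP condition that $F(x,u)/u$ decreases in $u$. Under this condition and (H3), Shen and Zhang \cite{SZ2} constructed waves for all speeds above the spreading speed $c^*$, and proved uniqueness and stability among solutions with a prescribed tail (see also \cite{RSZ}). Coville, D\'avila and Mart\'inez \cite{CDM} included the speed $c^*$ in the existence theory, and pointed to general monostable and ignition reactions as further problems. The only existence result without the KPP condition that we know of is due to Fang and Zhao \cite{FZ}. It concerns monostable equations with $N=1$ and $|F_u|<1$.

Allee effects and thresholds are therefore largely uncovered, and the usual tools are missing. The linearization at zero no longer gives a super-solution. The equation does not smooth, and monotonicity of a profile gives no compactness in the periodic variable. Zeros cannot be counted, even when $N=1$.

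Our aim is to prove existence, uniqueness and convergence from step data without these tools, in every dimension and direction. The proofs rest on three observations. First, compactness can be recovered from the ordinary differential equation at each point, because the leading edge of a front grows faster than that equation amplifies errors. (The use of exponential tails to gain compactness goes back to \cite{CDM}.) Second, a Harnack inequality forces the ratio of two crossing waves to tend to $1$ exponentially. This yields uniqueness without determining the tails. Third, a comparison along a backward path can replace the counting of zeros. Even for KPP reactions, our results remove the tail condition from the uniqueness theorem of \cite{SZ2} for continuous waves, and add uniqueness and attractivity at the speed $c^*$.

Section 2 contains the definitions and main results. Section 3 provides comparison principles, a priori estimates, and sub- and super-solutions. Existence, uniqueness and stability are proved in sections 4, 5 and 6, respectively.

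\section{Notations, Definitions, and Main Results}

Fix a unit vector $\xi$. All solutions of \eqref{main} below are measurable, satisfy the equation at every point, and lie between $0$ and $u^+$. We may thus assume that $F_u$ is bounded. Put
$$
g(x,u)=F(x,u)-u,\qquad a=g_u(\cdot,0),\qquad \alpha=\max a,\qquad M=1+\sup|g_u| .
$$
When a speed $c$ is given, we write $\eta=x\cdot\xi-ct$. The {\it translates} of a function $U(t,x)$ are the functions $U^\tau(t,x)=U(t+\tau,x)$.

Let $\K_\mu$ be the operator with kernel $e^{-\mu(y-x)\cdot\xi}k(y-x)$, and let $\lambda(\mu)$ be the largest real part of the spectrum of $\K_\mu+a$ on $X_p$. Put $\lambda_0=\lambda(0)$. The {\it linear speed} is
$$
c_0=\max\Big\{0,\ \inf_{\mu>0}\frac{\lambda(\mu)}{\mu}\Big\}.
$$
We call $\mu>0$ {\it admissible} for $c$ if $\lambda(\mu)<c\mu$. We use the following known facts (see \cite{CDM}, \cite{HSZ}, \cite{SZ0} for (1) and \cite{SZ1} for (2)).

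\begin{proposition}\label{known}
\begin{itemize}
\item[(1)] $\lambda(\mu)$ is even, convex and superlinear in $\mu$, and $1$-Lipschitz in $a\in X_p$. Moreover, $\lambda_0$ is at least the mean value of $F_u(\cdot,0)$.
\item[(2)] Let $F=uf(x,u)$ with $f\in C^1$, $\sup f_u<0$ and $\lambda_0>0$. Then there is a unique positive stationary solution $u^+\in X_p$, and it attracts all positive data in $X_p$. If $u(0,\cdot)$ is uniformly continuous, bounded away from zero for $x\cdot\xi\ll-1$ and zero for $x\cdot\xi\gg1$, then $u-u^+\to0$ uniformly on $\{x\cdot\xi\le ct\}$ as $t\to\infty$, for each $c<c_0$.
\end{itemize}
\end{proposition}

\begin{definition}[Traveling wave]
A {\rm traveling wave} with speed $c$ is an entire solution $U(t,x)=\Psi(x\cdot\xi-ct,x)$, where $\Psi$ is continuous and periodic in $x$, and $\Psi(-\infty,x)=u^+(x)$, $\Psi(\infty,x)=0$ uniformly in $x$. It is {\rm monotone} if $U_t>0$. It is {\rm steep} if $U=O(e^{-\mu\eta})$ for some $\mu$ admissible for $c$.
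\end{definition}

\begin{definition}[Spreading speed]
An initial value $u_0$ is {\rm front-like} if, on some half space $\{x\cdot\xi\le r\}$, it lies above a function in $X_p$ whose solution converges uniformly to $u^+$. The {\rm spreading speed} $c^*=c^*(\xi)$ is the supremum of all $c$ such that every solution with front-like initial value satisfies $\sup_{x\cdot\xi\le ct}|u(t,x)-u^+(x)|\to0$ as $t\to\infty$.
\end{definition}

By an {\it intermediate state} we mean a measurable periodic stationary solution $q\not\equiv u^+$ such that $\inf q>0$ and
\begin{equation}\label{access}
\K q(x)+g(x,s)>0\qquad\text{for }0<s<q(x).
\end{equation}
It is {\it unstable} if $\int(\K\zeta+g_u(x,q)\zeta)\zeta\,dx>0$ for some bounded $\zeta$ with compact support. We consider three types of reactions.

\medskip
\noindent{\bf (M)} (Monostable) {\it Solutions with positive constant initial values converge uniformly to $u^+$. In addition, either $\lambda_0>0$, or $F\ge0$ for $0\le u\le u^+(x)$.}

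\smallskip
\noindent{\bf (I)} (Ignition) {\it $u^+\equiv1$, $F\ge0$ for $0\le u\le1$, and there is $\theta\in(0,1)$ with $F(\cdot,u)\equiv0$ for $0\le u\le\theta$ and $F(\cdot,u)\not\equiv0$ for $\theta<u<1$.}

\smallskip
\noindent{\bf (B)} (Bistable invasion) {\it $\lambda_0<0$, all intermediate states are unstable, and $c^*>0$.}
\medskip

Type (M) includes the KPP reactions of \cite{SZ2}, as well as $r(x)u(1-u)(1+\rho u)$ and $r(x)u^2(1-u)$ with $r,\rho>0$. For this type, $u_0$ is front-like as soon as $\liminf_{x\cdot\xi\to-\infty}u_0>0$. Examples of type (B) are given in Remark \ref{example}.

\begin{theorem}[Existence]\label{T1}
Assume (M), (I) or (B). Then $0<c^*<\infty$, $c^*\ge c_0$, and no traveling wave has speed less than $c^*$.
\begin{itemize}
\item[(1)] If $c^*>c_0$, there is a steep monotone traveling wave with speed $c^*$.
\item[(2)] In cases (I) and (B), $c_0=0$, and $c^*$ is the only speed of a traveling wave.
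\item[(3)] If (M) and (H3) hold, there is a monotone traveling wave for every speed $c\ge c^*$.
\end{itemize}
\end{theorem}

The next theorem makes no assumption on the type of the reaction.

\begin{theorem}[Uniqueness]\label{T2}
Let $U$ be a monotone traveling wave with speed $c>0$. Assume that (H3) holds or that $U$ is steep.
\begin{itemize}
\item[(1)] Every traveling wave with speed $c$ is a translate of $U$.
\item[(2)] Every continuous entire solution lying between two translates of $U$ is a translate of $U$.
\end{itemize}
\end{theorem}

\begin{theorem}[Convergence to the slowest wave]\label{T3}
Assume (M), (I) or (B). If $c^*=c_0$, assume also (H3). Let $U$ be the wave with speed $c^*$, and let $u$ be a solution whose initial value $u_0$ is front-like and vanishes for $x\cdot\xi\gg1$. Then there is $Y(t)=c^*t+o(t)$ with the following properties.
\begin{itemize}
\item[(1)] As $t\to\infty$, $u-u^+\to0$ when $x\cdot\xi-Y(t)\to-\infty$, and $u\to0$ when $x\cdot\xi-Y(t)\to\infty$.
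\item[(2)] If $t_n\to\infty$, $m_n\in\Lambda$, and $m_n\cdot\xi-Y(t_n)$ is bounded, then a subsequence of $u(t+t_n,x+m_n)$ converges locally uniformly to a translate of $U$.
\item[(3)] Suppose that $N=1$, or that $u_0(\cdot+m)\le u_0$ for all $m\in\Lambda$ with $m\cdot\xi\ge0$. Then for some $\tau(t)=o(t)$,
$$
\lim_{t\to\infty}\sup_{x\in\R^N}|u(t,x)-U(t+\tau(t),x)|=0 .
$$
\end{itemize}
If $c^*>c_0$, one can take $Y(t)=c^*t$ and $\tau$ constant, and $u_0$ need not vanish: it suffices that $u_0=O(e^{-\mu x\cdot\xi})$ for some $\mu$ admissible for $c^*$.
\end{theorem}

\begin{theorem}[Stability of the faster waves]\label{T4}
Assume (M) and (H3), and let $U$ be a wave with speed $c>c^*$. Let $u_0$ be front-like. Suppose that for each $\e>0$ one has $U(-\e,x)\le u_0(x)\le U(\e,x)$ for $x\cdot\xi\gg1$. Then $\sup_x|u(t,x)-U(t,x)|\to0$ as $t\to\infty$.
\end{theorem}

Thus pushed monostable waves ($c^*>c_0$), ignition waves and bistable waves require no hypothesis on principal eigenvalues. We do not treat pinned bistable fronts, and we do not determine $Y(t)-c^*t$ when $c^*=c_0$.

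\section{Comparison Principle, Estimates, and Sub- and Super-solutions}

The letters $C$ and $\kappa$ denote positive constants that may change from line to line. Sub- and super-solutions are locally Lipschitz in $t$, and satisfy their inequalities for every $x$ and a.e.\ $t$. A {\it slab} is a set $\{r\le\eta\le r+R\}$. For $c>0$ and $m\in\Lambda$, put
$$
(S_mw)(t,x)=w(t+m\cdot\xi/c,\,x+m).
$$
We call $w$ {\it $c$-periodic} if $S_mw=w$ for all $m$. These shifts preserve $\eta$, and each set $\{|\eta|\le r\}$ is compact modulo them.

\subsection{Comparison principle}

\begin{lemma}\label{max}
Let $w$ be bounded above and $b$ bounded. Suppose that $w_t\le\K w_++bw$ where $w>0$.
\begin{itemize}
\item[(1)] If $w(s,\cdot)\le0$, then $w(t,\cdot)\le0$ for $t\ge s$.
\item[(2)] Let $w$ be defined for all $t\in\R$. If $w\le Ch$ for a function $h>0$ with $h_t\ge\K h+(b+\sigma)h$ where $w>0$, for some $\sigma>0$, then $w\le0$.
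\end{itemize}
If $w\le0$ on a slab, both statements apply to each side of the slab separately.
\end{lemma}

\begin{proof}
For (1), apply Gronwall's inequality to $\sup_xw_+(t,x)$. For (2), apply (1) to $w-Ce^{-\sigma(t-s)}h$ and let $s\to-\infty$. For the last claim, replace $w$ by $w_+$ on the chosen side and by $0$ elsewhere.
\end{proof}

The difference of two solutions satisfies $w_t=\K w+bw$, where $b$ is an intermediate value of $g_u$. Hence (1) gives the comparison principle and, for $\nu\in\R$,
\begin{equation}\label{finite}
u(0,x)-v(0,x)\le Ce^{\nu x\cdot\xi}\quad\Longrightarrow\quad u(t,x)-v(t,x)\le Ce^{\nu x\cdot\xi+(e^{|\nu|R}+M)t}.
\end{equation}
In particular, for each $\e>0$, a solution with front-like initial value exceeds $u^+-\e$ on a half space $\{x\cdot\xi\le r\}$ at some time.

\begin{lemma}\label{pos}
Let $B$ be a ball of radius $r\ge1$, and let $1/r\le t-s\le r$. If $w\ge0$ on $[s,t]\times(B+B_R(0))$ and $w_t\ge\K w-Mw$ on $[s,t]\times B$, then
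$$
w(t,x)\ge\kappa_r\int_Bw(s,y)\,dy\qquad\text{for }x\in B.
$$
\end{lemma}

\begin{proof}
Iterating Duhamel's formula gives $w(t)\ge e^{-M(t-s)}\frac{(t-s)^j}{j!}(1_B\K1_B)^jw(s)$ on $B$. For large $j$, the kernel of this power is continuous and positive on $\overline B\times\overline B$.
\end{proof}

Consequently, ordered continuous entire solutions that agree at one point coincide. A wave with $c>0$ satisfies $0<U<u^+$, and $U_t\ge0$ implies $U_t>0$.

We need three auxiliary functions. Resolvents to the right of the spectrum are positive operators. So by (H2) we can take $\psi>0$ to be the multiple of $-(\K+g_u(\cdot,u^+))^{-1}1$ with $\max\psi=1$. If $\mu$ is admissible for $c$, put
$$
E(t,x)=e^{-\mu\eta}\phi(x),\qquad \phi=(c\mu-\K_\mu-a)^{-1}1>0 .
$$
Finally, suppose that (H3) holds. The corresponding eigenvalue is $\lambda_0$, and $\lambda_0>\alpha$. Restrict the eigenfunction to a ball $B$. Its Rayleigh quotient for $1_B\K1_B+a$ on $L^2(B)$ tends to $\lambda_0$ as $B$ grows. For large $B$, the top of the spectrum of this operator therefore lies above the essential spectrum. It is an eigenvalue, with an eigenfunction $\varphi$ that is continuous and positive on $\overline B$. Normalize $\max\varphi=1$ and extend $\varphi$ by zero. We take $B$ so large that each ball $B_R(x)$ lies in some $B+m$, $m\in\Lambda$, and we let $R_1$ be the diameter of $B$.

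For those of these functions that are in use, we fix $\sigma\in(0,1)$ so small that
\begin{equation}\label{weights}
\K\psi+g_u(\cdot,u^+)\psi\le-3\sigma\psi,\qquad E_t\ge\K E+(a+3\sigma)E,\qquad \K\varphi+(a-\sigma)\varphi\ge\gamma\varphi,
\end{equation}
where $\gamma>\alpha+\sigma$, and $\gamma>0$ if $\lambda_0>0$. Note that $c\mu>\alpha+3\sigma$. We then fix $0<\delta<\frac12\min u^+$ such that
$$
|g_u(x,s)-a(x)|\le\sigma,\qquad |g_u(x,u^+(x)+s)-g_u(x,u^+(x))|\le\sigma\qquad\text{for }|s|\le2\delta .
$$
Since $u^+-\delta e^{-\sigma t}\psi$ is a sub-solution, data that lie above $u^+-\delta\psi$ for $x\cdot\xi\ll-1$ are front-like. Lemma \ref{max}(2) with $h=\psi$ or $h=E$ gives the following.

\begin{corollary}\label{ends}
Two entire solutions satisfy $u\le v$ in each of the following cases:
\begin{itemize}
\item[(1)] $v\ge u^+-\delta$ wherever $u>v$;
\item[(2)] $u\le\min\{\delta,CE\}$ wherever $u>v$.
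\end{itemize}
If $u\le v$ on a slab, this applies to each side separately.
\end{corollary}

\subsection{Compactness and Harnack inequalities}

\begin{lemma}\label{compact}
Let $0\le u_n\le u^+$ satisfy $\partial_tu_n=\K u_n+g(x,u_n)+o(1)$ uniformly on bounded sets as $n\to\infty$. Let $\gamma'>\alpha+\sigma$. Suppose that for each ball $B$ there are $t_B$ and $C_B$ such that, for every $s<t_B$,
$$
u_n\le\min\{\delta,C_Be^{\gamma't}\}\quad\text{on }[s,t_B]\times B\quad\text{for large }n.
$$
Then a subsequence converges locally uniformly to a continuous entire solution.
\end{lemma}

\begin{proof}
The functions $\K u_n$ are equicontinuous on bounded sets, so we may assume that they converge locally uniformly. Let $x,x'\in B$, and compare the scalar differential equations for $u_n(\cdot,x)$ and $u_l(\cdot,x')$, starting from a very negative time $s$. Up to time $t_B$ we have $g_u\le\alpha+\sigma$ between these functions. For $t$ in a compact interval $J$ it follows that
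$$
|u_n(t,x)-u_l(t,x')|\le C_{B,J}\,e^{(\gamma'-\alpha-\sigma)s}+C_{B,J,s}\,\omega ,
$$
where $\omega\to0$ as $n,l\to\infty$ and $|x-x'|\to0$, for fixed $s$. Letting $s\to-\infty$ shows that the sequence is uniformly Cauchy on $J\times B$ and that its limit is continuous.
\end{proof}

\begin{lemma}\label{harnack}
Assume (H3).
\begin{itemize}
\item[(1)] If $s\le t$, $w\ge0$, and $w_t\ge\K w+(a-\sigma)w$ on $[s,t+1]\times B_{R_1}(x)$, then
\begin{equation}\label{growth}
\int_{B_R(x)}w(s,z)\,dz\le Ce^{-\gamma(t-s)}w(t+1,y)\qquad\text{for }y\in B_R(x).
\end{equation}
\item[(2)] Let $U$ be a wave with speed $c>0$. Let $w=U$ or, if $U$ is monotone, $w=U_t$. Write $\eta'=x'\cdot\xi-ct'$. Then for each $r>0$,
\begin{align}
w(t,x)&\le C_r\,w(t',x')&&\text{if }\eta,\eta'\ge-r,\ |\eta-\eta'|\le r,\label{H}\\
U(t,x)&\le Ce^{-\gamma(\eta-\eta')/c}\,U(t',x')&&\text{if }\eta\ge\eta'\ge-R.\label{decay}
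\end{align}
\item[(3)] Let $\lambda_0>0$. If a solution $u$ has $u(0,x)=0$ at a point $x$, then $u(t,x)\le Cu(t+1,y)$ for $t\ge0$ and $y\in B_R(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $A$ be the left side of \eqref{growth}, and choose $m$ with $B_R(x)\subset B+m$. By Lemma \ref{pos}, $w(s+1,\cdot)\ge\kappa A\varphi(\cdot-m)$. By \eqref{weights} and comparison, $w(t+1,\cdot)\ge\kappa Ae^{\gamma(t-s)}\varphi(\cdot-m)$.

(2) Let $\eta$ be large. Then $w_t=\K w+bw$ with $|b-a|\le\sigma$ on $(-\infty,t+1]\times B_{2R_1}(x)$. For $y,z\in B_{R/2}(x)$ and $s<t$, \eqref{growth} gives
\begin{align*}
w(t,z)&\le e^{(\alpha+\sigma)(t-s)}w(s,z)+\int_s^te^{(\alpha+\sigma)(t-s')}\K w(s',z)\,ds'\\
&\le e^{(\alpha+\sigma)(t-s)}w(s,z)+Cw(t+1,y).
\end{align*}
Average over $z\in B_\e(x)$ and let $s\to-\infty$. The first term disappears by \eqref{growth}. Letting $\e\to0$ gives $w(t,x)\le Cw(t+1,y)$. By $c$-periodicity we may assume in \eqref{H} that $2\le t'-t\le C_r$ and $|x'-x|\le C_r$. So Lemma \ref{pos} gives \eqref{H} for large $\eta$. For bounded $\eta$ it follows from compactness and positivity. Finally, \eqref{decay} follows from \eqref{growth} and \eqref{H}.

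(3) Put $h=u(t+1,y)$. Repeat the proof of (1) with the sub-solution
$$
\min\{\delta,\kappa Ae^{\gamma(t'-s-1)}\}\,\varphi(\cdot-m),\qquad t'\ge s+1 .
$$
This gives $h\ge\kappa\min\{\delta,e^{\gamma(t-s)}\K u(s,x)\}$ for $0\le s\le t$. We may assume that $h$ is smaller than a fixed constant, since otherwise there is nothing to prove. Then $\K u(s,x)\le Che^{-\gamma(t-s)}$. As long as $u(\cdot,x)\le\delta$, the inequality $u_t\le(\alpha+\sigma)u+\K u$ and $u(0,x)=0$ give $u(s,x)\le C'he^{-\gamma(t-s)}$. If $C'h<\delta$, this persists up to $s=t$.
\end{proof}

\subsection{Sub- and super-solutions}

The following construction adapts those of Fife and McLeod \cite{FM} and Rothe \cite{Ro}. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For a Lipschitz function $Y$, and for $Y(t)=ct$ respectively, put
$$
H_0=\chi(x\cdot\xi-Y(t))\psi(x),\qquad H_1=\chi(\eta)\psi+(1-\chi(\eta))E .
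$$

\begin{proposition}\label{FM}
Let $w$ be a solution for $t>t_0\ge-\infty$ with $w_t\ge0$, and let $L>R+1$. Suppose that $w\ge u^+-\delta$ for $x\cdot\xi-Y\le-L$, that $w\le\delta$ for $x\cdot\xi-Y\ge L$, and that $w_t\ge\kappa$ in between. Let $H=H_0$ or $H_1$. There are $A,\e_0>0$ with $A\e_0\le1$ such that, for $0<\e\le\e_0$ and $s>t_0+1$,
$$
\overline w_{s,\e}(t,x)=w(\tau_+,x)+\e e^{-\sigma t}H(\tau_+,x),\qquad
\underline w_{s,\e}(t,x)=w(\tau_-,x)-\e e^{-\sigma t}H(\tau_-,x)
$$
are a super-solution and a sub-solution for $t\ge0$. Here $\tau_\pm=s+t\pm A\e(1-e^{-\sigma t})$.
\end{proposition}

\begin{proof}
Put $q=\e e^{-\sigma t}$. Insert the two functions in $u_t-\K u-g(x,u)$ and divide by $\pm q$. The result is
$$
A\sigma w_t\pm A\sigma qH_t+(H_t-\K H-bH)-\sigma H,
$$
with $b$ an intermediate value of $g_u$. If $|x\cdot\xi-Y|\le L$ and $A\e_0\le1$, this is nonnegative for large $A$. Elsewhere, \eqref{weights} shows for small $\e_0$ that the bracket is at least $2\sigma H$, while $|H_t|\le CH$. So the expression is nonnegative there too if $\e_0$ is small.
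\end{proof}

We always take $\e_0\le\frac14\min u^+$. The proposition applies to any monotone wave $U$ with speed $c>0$, with $Y=ct$. In that case there is $\e_1\in(0,\e_0]$ such that
\begin{equation}\label{eps1}
\underline U_{s,\e_0}(0,\cdot)\le u^+-\e_1\qquad\text{for all }s .
\end{equation}

\begin{proposition}\label{trap}
Let $U=O(e^{-\mu_1\eta})$ be a monotone wave with speed $c>0$, where $\mu_1$ is admissible. Define $E$ with an admissible $\mu<\mu_1$. If $u_0$ is front-like, then $u\ge U^{-T}-Ce^{-\sigma t}$ for some $T$. In particular, $c\le c^*$. If $u_0=O(e^{-\mu_1x\cdot\xi})$, then $u\le U^T+Ce^{-\sigma t}\min\{1,E\}$ for some $T$.
\end{proposition}

\begin{proof}
Use $H_1$. The function $U-\e_0H_1$ is negative for large $\eta$. At some time $t_1$, $u\ge u^+-\e_1$ on a half space. By \eqref{eps1}, $u(t_1,\cdot)\ge\underline U_{s,\e_0}(0,\cdot)$ for $s\ll-1$, which gives the lower bound. Next, for some $L$, the function $U+\e_0H_1$ is at least $u^+$ for $\eta\le-L$ and at least $\kappa e^{-\mu\eta}$ for $\eta\ge-L$. Hence $u_0\le\overline U_{s,\e_0}(0,\cdot)$ for $s\gg1$, which gives the upper bound.
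\end{proof}

\section{Existence of Traveling Waves and Proof of Theorem \ref{T1}}

In this section (M), (I) or (B) holds. If $\lambda_0\le0$, then $c_0=0$. This is clear in case (B). In the other cases $F\ge0$, so Proposition \ref{known}(1) gives $F_u(\cdot,0)\equiv0$, and $\lambda(\mu)=\int k(z)e^{-\mu z\cdot\xi}dz-1=O(\mu^2)$.

The waves will be limits of solutions of a half space problem, which plays the role of Weinberger's auxiliary recursion \cite{We}. For $c>0$ and $0\le\e\le1$, consider
\begin{equation}\label{half}
W_t=\K W+g(x,W)+\e(u^+-W)\quad\text{for }\eta<0,\qquad W=0\quad\text{for }\eta\ge0 .
\end{equation}
Its initial value problem is solved by Picard iteration and obeys the comparison principle. The solution with value $u^+1_{\{\eta<0\}}$ at time $s$ decreases, as $s\to-\infty$, to an entire solution $W_{c,\e}$. It lies above every entire sub-solution of \eqref{half} that is bounded by $u^+$.

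By this maximality, $W_{c,\e}$ is $c$-periodic and nondecreasing in $t$. For the same reason its profile, defined by $W_{c,\e}=\Psi_{c,\e}(\eta,x)$, is nonincreasing in $c$ and nondecreasing in $\e$. For each $x$, the function $W=W_{c,\e}$ solves a scalar differential equation with continuous forcing $\K W$, starting from $0$ at time $x\cdot\xi/c$. Hence $W$ is continuous. If $W(t,x)=0$ at a point with $\eta<0$, then $\K W(t,x)=0$. By connectedness $W(t,\cdot)\equiv0$, and so $W\equiv0$. Thus either $W\equiv0$, or $W>0$ for $\eta<0$.

\begin{lemma}\label{back}
Let $W\not\equiv0$ be one of the following:
\begin{itemize}
\item[(i)] $W_{c,0}$ or, in case (M), $W_{c,\e}$;
\item[(ii)] a continuous $c$-periodic entire solution of \eqref{main} that is nondecreasing in $t$, tends to $0$ as $\eta\to\infty$, and is $O(E)$ in case (I).
\end{itemize}
Then $W-u^+\to0$ uniformly as $\eta\to-\infty$.
\end{lemma}

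\begin{proof}
The limit $p(x)=W(\infty,x)$ is periodic with $\inf p>0$. It is a stationary solution of \eqref{main}, or a super-solution if $\e>0$. By Dini's theorem it suffices to show that $p\equiv u^+$. In case (M) this follows by comparison.

In case (I), integration over a period cell gives $F(x,p)=0$ a.e. Hence $p=\K p$ a.e., and $p$ equals a constant a.e. This constant is $1$ or at most $\theta$. If it is $1$, then $p\ge\K p=1$ everywhere. Otherwise $W\le\theta$ by continuity, so $W_t\le\K W+aW$. Since $W\le CE$, Lemma \ref{max}(2) gives $W\equiv0$, a contradiction.

In case (B), put $D=p-W$. Where $W$ solves \eqref{main},
$$
\K D+bD=D_t\le0,
$$
and $b(t,x)\to g_u(x,p(x))$ boundedly as $t\to\infty$. Since $D_t\ge-MD$ and $D\to p$ as $\eta\to\infty$, $D$ has a positive lower bound on bounded sets. Each $s\in(0,p(x))$ equals some $W(t,x)$, and then $\K p(x)+g(x,s)=W_t+\K D>0$. So $p$ satisfies \eqref{access}. Let $\zeta$ be bounded with compact support, and let $t$ be large. The inequality
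$$
2\zeta(x)\zeta(y)\le\zeta(x)^2\frac{D(t,y)}{D(t,x)}+\zeta(y)^2\frac{D(t,x)}{D(t,y)}
$$
and the symmetry of $k$ give $\int\zeta\K\zeta\le\int\zeta^2\K D/D\le-\int b\zeta^2$. Letting $t\to\infty$ shows that $p$ is not unstable. Hence $p\equiv u^+$.
\end{proof}

Fix $\ell>0$ such that every interval of length $\ell$ meets $\{m\cdot\xi:m\in\Lambda\}$.

\begin{lemma}\label{char}
For $c>0$, $W_{c,0}\not\equiv0$ if and only if $c<c^*$.
\end{lemma}

\begin{proof}
Let $c<c^*$, and let $u$ have initial value $(u^+-\delta\psi)1_{\{x\cdot\xi\le0\}}$. Choose $T$ such that $u(T,x)\ge u^+-\frac\delta2\psi$ for $x\cdot\xi\le cT+\ell$. Put $\omega=\frac\delta2e^{-(M+1)T}\min\psi$. By \eqref{finite} there is $L>0$ with $u\le\omega$ for $t\le T$ and $x\cdot\xi\ge L$.

Suppose that a solution $W$ of \eqref{half} with $\e=0$ satisfies $W\ge u^+-\delta\psi$ on $\{\eta\le-L\}$ at time $s$. Choose $m\in\Lambda$ with $cs-L-\ell\le m\cdot\xi\le cs-L$. On $[s,s+T]$,
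$$
u(t-s,x-m)-\omega e^{(M+1)(t-s)}
$$
is a sub-solution that is nonpositive for $\eta\ge0$ and starts below $W$. Hence $W\ge u^+-\delta\psi$ on $\{\eta\le-L\}$ at time $s+T$ too. Starting from $s=-nT$ and letting $n\to\infty$, we get $W_{c,0}\not\equiv0$.

Conversely, let $\Psi=\Psi_{c,0}\not\equiv0$. Define order preserving operators on profiles by
\begin{align*}
G\Phi(\eta,x)&=\int k(y-x)\Phi(\eta+(y-x)\cdot\xi,y)\,dy+g(x,\Phi)+M\Phi,\\
\mathcal T_c\Phi(\eta,x)&=\int_0^\infty e^{-Ms}G\Phi(\eta+cs,x)\,ds .
\end{align*}
For $\eta<0$, both $\Psi$ and $\mathcal T_c\Psi$ solve $-cz_\eta+Mz=G\Psi$. Therefore
$$
\mathcal T_c\Psi-\Psi=e^{M\eta/c}\,\mathcal T_c\Psi(0,x)\ge\kappa e^{M\eta/c}\qquad\text{for }\eta\le0 .
$$
For small $\e>0$ put $\Phi=(\Psi-\e\psi)_+$. Then $G\Phi\ge G\Psi-C\e$ everywhere. By Lemma \ref{back} and \eqref{weights}, $G\Phi\ge G\Psi-\e(M-\sigma)\psi$ for $\eta\le-L'$, where $L'$ does not depend on $\e$. Thus for $\eta\le0$,
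$$
\mathcal T_c\Phi\ge\Psi-\e\psi+\frac{\e\sigma}M\psi+(\kappa-C\e)e^{M\eta/c}.
$$
Since $G\Phi$ is Lipschitz in $\eta$, $\mathcal T_{c'}\Phi\to\mathcal T_c\Phi$ uniformly as $c'\to c$. So for each small $\e$ there is $c'>c$ with $Z:=\mathcal T_{c'}\Phi\ge\Phi$. Then $-c'Z_\eta+MZ=G\Phi\le GZ$, that is, $Z(x\cdot\xi-c't,x)$ is an entire sub-solution. Moreover,
\begin{equation}\label{Z}
Z\text{ is nonincreasing in }\eta,\qquad Z=0\text{ for }\eta\ge R,\qquad \Phi\le Z\le u^+-\kappa\e .
\end{equation}
Any solution with front-like initial value eventually lies above a translate of this sub-solution. As $\e$ is arbitrary, $c\le c^*$. A translate is also a sub-solution of \eqref{half} with speed $c'$, so $W_{c',0}\not\equiv0$. Hence $c<c'\le c^*$.
\end{proof}

\begin{lemma}\label{spread}
Assume (M) and $\lambda_0>0$. For $0<c'<c_0$, $A\ge1$ and $\e>0$, there is $T$ such that the following holds for all $h>0$ and $r\in\R$. If $u(0,x)\ge h$ for $x\cdot\xi\le r$, then
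$$
u(t,x)\ge\min\{Ah,\,u^+(x)-\e\}\qquad\text{for }t\ge T,\ x\cdot\xi\le r+c't .
$$
In particular, $c^*\ge c_0>0$.
\end{lemma}

\begin{proof}
Take $c''\in(c',c_0)$. By Proposition \ref{known}, there is a smooth periodic $\tilde a<a$ such that $z_t=\K z+\tilde az-z^2$ has a positive periodic state $z^+$ which spreads faster than $c''$. Put $z_*=\min z^+/(2A)$, and let $z$ have initial value $z_*\chi(x\cdot\xi+1)$. Then $z\le z^+$, and $z\ge Az_*$ for $x\cdot\xi\le c''t$ and large $t$.

There is $h_0>0$ such that $(h/z_*)z$ is a sub-solution of \eqref{main} for all $h\le h_0$. For these $h$ we get $u\ge Ah$ for $x\cdot\xi\le r-\ell+c''t$ and large $t$. For $h\ge h_0$ we get $u\ge h_0$ on the same set. Then (M) and \eqref{finite} give $u\ge u^+-\e$ after a fixed delay in time and a fixed shift in space.
\end{proof}

\begin{lemma}\label{positive}
$0<c^*<\infty$.
\end{lemma}

\begin{proof}
If $c>e^R+M+1$, Lemma \ref{max}(2) with $h=e^{-\eta}$ gives $W_{c,0}\equiv0$. So $c^*<\infty$. It remains to prove that $c^*>0$ when $F\ge0$.

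Choose $s_0\in(0,\min u^+)$ with $F(\cdot,s_0)\not\equiv0$. Then $F(x,u)\ge h(x)f(u)$ for $0\le u\le u^+$, where $0\le h\in X_p$ has mean $1$, $0\le f\in C_c^\infty(0,\min u^+)$, and $f(s_0)>0$. By the Fredholm alternative there is $v\in X_p$ with $\K v-v=1-h$. Put $d=\frac12\int k(z)(z\cdot\xi)^2dz$.

There is a nonincreasing $C^2$ function $y$, equal to $s_0$ on $(-\infty,0]$ and negative beyond some $s_1$, with $dy''+f(y)\ge\kappa$ on $(-\infty,s_1]$. Indeed, first bend the constant $s_0$ slightly downwards, and then continue with a very small constant $y''>0$. Let $c=\e^2$ and
$$
z=y(\e\eta)+\e^2v(x)f(y(\e\eta)).
$$
Where $z>0$, we have $\e\eta\le s_1$ and $F(x,z)\ge\e^2hf(z)$. Since $k$ is even, Taylor's formula gives
$$
\K z-z+F(x,z)-z_t\ge\e^2\big(dy''+f(y)+o(1)\big)>0
$$
there, for small $\e$. So a translate of $z_+$ is a sub-solution of \eqref{half}, and $c^*>c$ by Lemma \ref{char}.
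\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have shown that $0<c^*<\infty$ and $c^*\ge c_0$. The initial value of a wave is front-like, so its speed is at least $c^*$.

For (1), put $c=c^*$ and take $c_n\uparrow c$, $\e_n=0$. For (3), take $c_n=c$ and $\e_n\downarrow0$. In both cases the profiles $\Psi_n=\Psi_{c_n,\e_n}$ are nonzero. They decrease to the profile of a solution of \eqref{half} with parameters $(c,0)$. This limit is zero by Lemma \ref{char}, and the convergence is locally uniform by Dini's theorem. By Lemma \ref{back} there are $r_n\to\infty$ with $\max_x\Psi_n(-r_n,x)=\delta$. Put
$$
\eta_n=x\cdot\xi-c_nt,\qquad U_n(t,x)=\Psi_n(\eta_n-r_n,x).
$$
Then $U_n\le\delta$ for $\eta_n\ge0$, and $U_n=0$ for $\eta_n\ge r_n$.

(1) Let $\mu$ be admissible for $c$. For large $n$, the function $E_n=e^{-\mu\eta_n}\phi$ satisfies its inequality in \eqref{weights} with $2\sigma$ in place of $3\sigma$. Choose $C$ with $C\phi\ge u^+$. Lemma \ref{max}(2), with $w=U_n-CE_n$, $b=a+\sigma$ and $h=E_n$, gives $U_n\le CE_n$.

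By Lemma \ref{compact}, a subsequence converges locally uniformly to a continuous entire solution $U\le CE$. It is $c$-periodic and nondecreasing in $t$, and $\max_{\eta=0}U=\delta$. By Lemma \ref{back}, $U$ is a steep monotone wave.

(2) Suppose that $V$ is a wave with speed $c>c^*$. Take $\mu$ admissible for $c^*$, and hence for $c$. Decreasing $\sigma$ and $\delta$ if necessary, we find $b$ and a positive $\phi_0\in X_p$ such that
$$
g(x,u)\le b(x)u\quad\text{for }0\le u\le\delta,\qquad \K\phi_0+b\phi_0\le0 .
$$
Here $b=a=-1$ and $\phi_0=1$ in case (I), and $b=a+\sigma$ in case (B). Choose $C$ with $CE\ge u^+$ wherever $V>\delta$. For $\e>0$, the function $V-CE-\e\phi_0$ is negative for large $\eta$, so it is nonpositive by Lemma \ref{max}(2). Thus $V(0,x)=O(e^{-\mu x\cdot\xi})$. Proposition \ref{trap} now gives $V\le U^T+o(1)$ as $t\to\infty$, where $U$ is the wave from (1). This contradicts $c>c^*$.

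(3) We claim that
\begin{equation}\label{Un}
U_n\le Ce^{-\gamma\eta/c}\qquad\text{for }\eta\ge0 .
\end{equation}
This is trivial if $\gamma\le0$, so let $\gamma>0$. By \eqref{growth}, $\K U_n\le Ce^{-\gamma\eta/c}$ for $R_1+c\le\eta\le r_n-R_1$. By boundedness and monotonicity in $t$, the same holds for $0\le\eta\le r_n$. Also $\partial_tU_n\ge-MU_n+\e_nu^+$ for $\eta<r_n$, so $U_n\ge\kappa\e_n$ for $\eta\le r_n-R$. Evaluating $\K U_n$ at $\eta=r_n-2R$ gives $\e_n\le Ce^{-\gamma r_n/c}$. Therefore
$$
\partial_tU_n\le(\alpha+\sigma)U_n+Ce^{-\gamma\eta/c}\qquad\text{for }0\le\eta<r_n .
$$
Integration from $\eta=r_n$ proves \eqref{Un}.

Lemma \ref{compact} gives a limit $U$ as in (1). By Lemma \ref{back}, it remains to show that $U\to0$ as $\eta\to\infty$. For $\gamma>0$ this follows from \eqref{Un}. If $\gamma\le0$, then $\alpha+\sigma<0$. The periodic stationary solution $q=U(-\infty,\cdot)\le\delta$ has infimum zero by (M), so $q=0$ a.e.\ by Lemma \ref{pos}. Then $0=g(x,q)\le(\alpha+\sigma)q$ at every point. Hence $q\equiv0$, and Dini's theorem completes the proof.
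\end{proof}

\begin{remark}\label{example}
Let $F=r(x)u(1-u)(u-\theta(x))$ with positive periodic $C^1$ functions $r$ and $\theta$. For any $r$, (B) holds in all directions if $\max\theta$ is small. Indeed, an intermediate state has $\inf q\le\max\theta$. By Lemma \ref{pos}, $\K q\le C\max\theta$, and \eqref{access} gives $q\le2C\max\theta$. In this range $(F/u)_u>0$, so $\zeta=q1_B$ with a large ball $B$ shows that $q$ is unstable. For $\theta\equiv0$ we have $c^*>0$ by Lemma \ref{positive}. The first half of the proof of Lemma \ref{char} uses only a finite time interval, so it still gives $W_{c,0}\not\equiv0$ for small $\theta$. The constants in these arguments can be chosen independently of $\xi$.
\end{remark}

\section{Uniqueness of Traveling Waves and Proof of Theorem \ref{T2}}

In this section $U$ is a monotone wave with speed $c>0$, and $V$ is any wave with the same speed. The first lemma uses the sliding method, as in \cite{BH1}.

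\begin{lemma}\label{left}
If $V\le U$ on a slab $\{r\le\eta\le r+R\}$, then $V\le U$ for $\eta\le r$. The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
Choose $r'<r$ with $U,V\ge u^+-\delta$ for $\eta\le r'$. Since $V<u^+$, there is a least $\tau\ge0$ such that $V\le U^\tau$ for $r'\le\eta\le r+R$. By Corollary \ref{ends}(1), $w=U^\tau-V\ge0$ for $\eta\le r+R$. Hence $w_t\ge-Mw$ for $\eta\le r$. If $\tau>0$, then $w>0$ on the slab, and therefore for all $\eta\le r+R$. By compactness $\tau$ could then be decreased. So $\tau=0$. For the reversed inequalities, use $U^{-\tau}$.
\end{proof}

\begin{lemma}\label{cross}
Assume (H3). If $V-U$ takes both signs, then $V/U=1+O(e^{-\nu\eta})$ as $\eta\to\infty$, for some $\nu>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{left}, $D=V-U$ takes both signs in every slab far enough to the right. Applying \eqref{H} to $U$ and $V$, we see that
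$$
\rho(r)=\sup_{\eta\ge r}|D|/U<\infty .
$$
It suffices to find $L$ and $\kappa$ such that $\rho(r+L)\le(1-\kappa)\rho(r)$ for large $r$. The constants below do not depend on $r$.

Write $\rho=\rho(r)$, choose a sign, and put $w=\rho U\pm D$. On $\{\eta\ge r\}$ we have $0\le w\le2\rho U$. With $b=g(x,U)/U$, we also have there
\begin{equation}\label{almost}
|w_t-\K w-bw|\le\omega\rho U ,
\end{equation}
where $\omega=\omega(r)\to0$ as $r\to\infty$, by the continuity of $g_u$. By \eqref{H}, $\K U\ge\kappa_0U$. Hence
\begin{equation}\label{ratio}
(w/U)_t\le\K w/U-\kappa_0\,w/U+\omega\rho .
\end{equation}
Fix $T$ with $e^{-\kappa_0T}\le1/8$, and let $r$ be so large that $\omega\le\kappa_0/4$.

Take $(t_0,x_0)$ with $\eta_0=x_0\cdot\xi-ct_0\ge r+L$. The slab $\{\eta_0\le\eta\le\eta_0+R\}$ contains a point $(t_1,x_1)$ where $w\ge\rho U$. By $c$-periodicity we may assume that $1\le t_0-t_1\le C$ and $|x_1-x_0|\le C$. Integrating \eqref{ratio} over $[t_1-T,t_1]$ at $x_1$ gives
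$$
\rho\le\frac\rho4+\int_{t_1-T}^{t_1}\frac{\K w}{U}(s,x_1)\,ds+\frac\rho4 .
$$
By \eqref{H}, there is thus $s\in[t_1-T,t_1]$ with $\K w(s,x_1)\ge\kappa\rho U(t_0,x_0)$.

Let $B$ be a ball of fixed large radius about $x_0$ that contains $B_R(x_1)$. Choose $L$ so large that $\eta\ge r$ on $[s,t_0]\times(B+B_R(0))$. By \eqref{almost}, $\tilde w=w+\omega\rho(t-s)U$ is nonnegative on this set and satisfies $\tilde w_t\ge\K\tilde w+b\tilde w$. Lemma \ref{pos} gives
$$
w(t_0,x_0)\ge(\kappa-C\omega)\,\rho\,U(t_0,x_0).
$$
This holds for both signs, so $\rho(r+L)\le(1-\kappa/2)\rho(r)$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Assume (H3). The set of $\tau$ for which $V-U^\tau$ takes both signs is open. Suppose that it contains $\tau$ and $\tau+d$ with $d>0$. Lemma \ref{cross} gives $U^d/U=1+O(e^{-\nu\eta})$. Then
$$
\sum_{j\ge0}\log\frac{U(-jd,0)}{U(-(j+1)d,0)}<\infty ,
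$$
which contradicts $U(-\infty,0)=0$. So $V$ is ordered with every translate of $U$. It therefore coincides with the translate for which $U^\tau(0,0)=V(0,0)$.

Assume now that $U$ is steep. If $U^\tau\le V$ on a slab and $U^\tau\le\delta$ to the right of it, then $U^\tau\le V$ everywhere, by Lemma \ref{left} and Corollary \ref{ends}(2). This criterion applies for $\tau\ll-1$. Let $\tau$ be the largest number with $U^\tau\le V$. If $U^\tau\not\equiv V$, then $U^\tau<V$, and the criterion applies to slightly larger $\tau$ on a slab far to the right. Hence $V\equiv U^\tau$.

(2) As in \cite{BH2}, we slide the solution over its own shifts. Let $U^{-T}\le v\le U^T$ and $m\in\Lambda$. Then $(S_mv)^s\ge v$ for $s\ge2T$. Let $s^*$ be the least $s\ge0$ with this property, and suppose that $s^*>0$. Put $D=(S_mv)^{s^*}-v\ge0$ and $d=m\cdot\xi/c+s^*$. If $js^*\ge2T+1$, then
$$
\sum_{i=0}^{j-1}D(t+id,y+im)=v(t+jd,y+jm)-v(t,y)\ge U(t+T+1,y)-U(t+T,y).
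$$
Given $(t_0,x_0)$, take $t=t_0-j|d|-1$, integrate over $y\in B_1(x_0)$, and apply Lemma \ref{pos} to each term. We obtain
\begin{equation}\label{gap}
D(t_0,x_0)\ge\kappa\int_{B_1(x_0)}\big[U(t+T+1,y)-U(t+T,y)\big]dy .
\end{equation}
Choose $L>R$ with $U^{-T}\ge u^+-\delta$ for $\eta\le-L$ and $U^T\le\delta$ for $\eta\ge L$.

If $U$ is steep, \eqref{gap} shows that $(S_mv)^s\ge v$ on $\{|\eta|\le L\}$ for $s$ near $s^*$. Corollary \ref{ends} extends this to all points.

If (H3) holds, \eqref{gap} and \eqref{H} give $D\ge\kappa U_t$ for $\eta\ge-L$. Moreover $|v-U|\le U^T-U^{-T}$, so \eqref{H} gives
$$
|v_t|\le U_t+\K|v-U|+M|v-U|\le C_rU_t\qquad\text{for }\eta\ge-r .
$$
Hence $(S_mv)^s\ge v$ on $\{\eta\ge-L\}$ for $s$ near $s^*$, and everywhere by Corollary \ref{ends}(1).

In both cases the minimality of $s^*$ is contradicted. So $S_mv\ge v$ for all $m\in\Lambda$, which makes $v$ $c$-periodic. Thus $v$ is a wave, and (1) applies.
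\end{proof}

\section{Stability of Traveling Waves and Proofs of Theorems \ref{T3} and \ref{T4}}

The main work is the case $c^*=c_0$ of Theorem \ref{T3}, where the solution need not stay between two translates of the wave. In the next three lemmas we assume that $c:=c^*=c_0$. Then (M) and (H3) hold, and $\lambda_0,\gamma>0$. Let $U=\Psi(\eta,x)$ be the wave with speed $c$. We use Proposition \ref{FM} with $H=H_0$, and put $\beta=\frac12\min u^+$.

We first study one special solution. Take a profile $Z$ as in \eqref{Z}, and let $w$ be the solution with $w(0,x)=Z(x\cdot\xi+R,x)$. By comparison, $w_t\ge0$, and $w(t,x+m)\le w(t,x)$ for $m\in\Lambda$ with $m\cdot\xi\ge0$. By Lemma \ref{pos}, $w(2,y)\ge\kappa$ for $y\cdot\xi\le R$. Furthermore,
\begin{equation}\label{P}
w(t,x)\le Cw(t+2,y)\qquad\text{for }t\ge0,\quad y\cdot\xi\le x\cdot\xi+R .
\end{equation}
For $x\cdot\xi<0$ this follows from the preceding bound. For $x\cdot\xi\ge0$, choose $m$ with $m\cdot\xi\ge0$ and $|y+m-x|\le C$, and apply Lemmas \ref{harnack}(3) and \ref{pos}.

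The next lemma says that, up to a bounded shift, $w$ falls off at least as fast as $U$. It replaces the zero counting of \cite{KPP} and \cite{DGM}.

\begin{lemma}\label{path}
There are $T_2$, $C$, and a nondecreasing function $Y$ such that, for $t\ge0$,
\begin{align}
w(t,x)&\le\Psi(x\cdot\xi-Y(t),x)&&\text{for }x\cdot\xi>Y(t),\label{Ya}\\
w(t+T_2,x)&\ge\beta&&\text{for }x\cdot\xi\le Y(t)-C.\label{Yb}
\end{align}
\end{lemma}

\begin{proof}
For $\tau\in\R$ write $\eta_\tau=x\cdot\xi-c(t+\tau)$. Suppose that $w>U^\tau$ at a point $(t_0,x_0)$ where $\eta_\tau>0$. We claim that
\begin{equation}\label{claim}
w(t_0+T_2,y)\ge\beta\qquad\text{for }y\cdot\xi\le c(t_0+\tau)-C_1,
\end{equation}
with $T_2$ and $C_1$ independent of $t_0$, $x_0$ and $\tau$.

First we construct a backward path in $\{w>U^\tau\}$. The function $z=e^{-(M+2)t}(w-U^\tau)$ satisfies $z_t\le\K z-2z$ where $z>0$. Suppose that $z(t,x)=h>0$, and let $t'\ge0$ be minimal with $z(\cdot,x)\ge h$ on $[t',t]$. If $t'>0$, then $z(t',x)=h$ and $z_t(t',x)\ge0$. Hence $z(t',x')\ge2h$ for some $x'\in B_R(x)$. Starting at $(t_0,x_0)$, we move back to time $t'$, jump to $x'$, and repeat. Since $z$ is bounded, we reach time $0$ after finitely many jumps.

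Stop this path at its first point $(s,x_s)$ with $s=0$ or $\eta_\tau\le0$. Moving back in time increases $\eta_\tau$, so $\eta_\tau>-R$ along the stopped path. At its end, either $s=0$ and $x_s\cdot\xi<0$, or $w(s,x_s)\ge\min\Psi(0,\cdot)$. In both cases $w(s+2,y)\ge\kappa$ for $y\cdot\xi\le x_s\cdot\xi$. By Lemma \ref{spread}, there is a fixed $T_2\ge2$ such that
\begin{equation}\label{start}
w(s+T_2,y)\ge u^+(y)-\e_1\qquad\text{for }y\cdot\xi\le x_s\cdot\xi .
\end{equation}
By \eqref{P} and \eqref{decay}, there is a fixed $T_1$ such that at every point $(t,x)$ of the path,
\begin{equation}\label{side}
w(t+T_2,y)\ge\kappa w(t,x)>\kappa U^\tau(t,x)\ge U^{\tau-T_1}(t,y)\qquad\text{for }0\le(y-x)\cdot\xi\le R .
\end{equation}

Now follow the path forward in time, and consider the sub-solution
$$
\underline u(t,\cdot)=\underline U_{s+\tau-T_1,\e_0}(t-s,\cdot)\le U^{\tau-T_1}(t,\cdot).
$$
At every point $(t,x)$ of the path we have
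$$
\underline u(t,y)\le w(t+T_2,y)\qquad\text{for }y\cdot\xi\le x\cdot\xi .
$$
Indeed, this holds at $(s,x_s)$ by \eqref{eps1} and \eqref{start}. While $x$ stays fixed, it is preserved by \eqref{side} and Lemma \ref{max}(1), applied on one side of a fixed slab. At a jump it is preserved by \eqref{side}, because the jump is shorter than $R$. At $(t_0,x_0)$ it yields \eqref{claim}, since $\underline u\ge U^{\tau-T_1-1}-\beta/2$.

Finally, we may assume that $w(T_2,y)\ge\beta$ for $y\cdot\xi\le0$. For $t\ge T_2$, let $X(t)$ be the supremum of all $r$ such that $w(t,y)\ge\beta$ for $y\cdot\xi\le r$. It is finite and nondecreasing. Put $Y(t)=X(t+T_2)+C_1+1$. Then \eqref{Yb} holds. If \eqref{Ya} failed, \eqref{claim} with $c(t+\tau)=Y(t)$ would give $X(t+T_2)\ge X(t+T_2)+1$.
\end{proof}

The next lemma shows that a limit of $w$ cannot move more slowly than $c$, even locally.

\begin{lemma}\label{fast}
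Let $v>0$ be an entire solution that satisfies \eqref{P} for all $t\in\R$. Then $S_mv\ge v$ for all $m\in\Lambda$ with $m\cdot\xi\ge3c$.
\end{lemma}

\begin{proof}
By \eqref{P} and Lemma \ref{spread}, $v(t+d,x+m)\ge\min\{v(t,x),u^+(x)-\delta\}$ everywhere if $d$ is large. Corollary \ref{ends}(1) then gives $v(\cdot+d,\cdot+m)\ge v$. Let $d$ be the least number in $[m\cdot\xi/c,\infty)$ with this property, and put $D=v(\cdot+d,\cdot+m)-v\ge0$.

Suppose that $d>m\cdot\xi/c$, and let $\e_n\downarrow0$. By minimality and Corollary \ref{ends}(1), there are points $(t_n,x_n)$ with
$$
h_n:=v(t_n+d-\e_n,x_n+m)<\min\{v(t_n,x_n),\,u^+(x_n)-\delta\}.
$$
By Lemma \ref{pos}, $\K v(t,x_n)\le Ch_n$ for $t_n-1\le t\le t_n$. So $v_t\le Mv+Ch_n$ there, and $v(t_n-\e_n,x_n)\ge(1-C\e_n)h_n$. That is,
\begin{equation}\label{small}
D(t_n-\e_n,x_n)\le C\e_nh_n .
\end{equation}

Let $y\in B_R(x_n)$. By \eqref{P}, $v(t_n+2,y)\ge\kappa_1h_n$ with a fixed $\kappa_1>0$. Next apply \eqref{P} and Lemma \ref{spread} with a speed $c'\in(m\cdot\xi/d,c)$. For a large $j$ independent of $n$, they give
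$$
h_n\ge\min\Big\{\frac2{\kappa_1}v(t_n+2-jd,y-jm),\ u^+(x_n)-\delta\Big\}.
$$
Thus $v(t_n+2-jd,y-jm)\le\kappa_1h_n/2$, and
$$
\sum_{i=1}^jD(t_n+2-id,y-im)=v(t_n+2,y)-v(t_n+2-jd,y-jm)\ge\frac{\kappa_1}2h_n .
$$
All times in the sum are at most $t_n-1$, because $d>3$. Integrating in $y$ and using Lemma \ref{pos}, we get $D(t_n-\e_n,x_n)\ge\kappa h_n$. This contradicts \eqref{small}.
\end{proof}

\begin{lemma}\label{special}
We have $Y(t)=ct+o(t)$, and statements (1) and (2) of Theorem \ref{T3} hold for $w$.
\end{lemma}

\begin{proof}
By \eqref{Ya}, $w(t,\cdot)\le\overline U_{Y(t)/c+T,\e_0}(0,\cdot)$ for a fixed large $T$. Hence
\begin{equation}\label{upper}
w(t+s,x)\le\Psi(x\cdot\xi-Y(t)-cs-C,x)+\e_0e^{-\sigma s}\qquad\text{for }t,s\ge0 .
\end{equation}
Since $\e_0\le\beta/2$, comparison with \eqref{Yb} gives the first inequality in
\begin{equation}\label{Y}
Y(t+s)\le Y(t)+cs+C\quad(s\ge0),\qquad Y(t+s)\ge Y(t)+c's\quad(s\ge T_{c'}).
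\end{equation}
The second holds for every $c'\in(0,c)$. Indeed, \eqref{Yb} and Lemma \ref{spread} give $w(t+s,x)>\Psi(0,x)$ for $x\cdot\xi\le Y(t)+c's$ and large $s$, and we compare with \eqref{Ya}. Thus $Y(t)=ct+o(t)$. Statement (1) follows from \eqref{Ya}, \eqref{Yb}, Lemma \ref{spread} and \eqref{Y}.

Let $t_n$ and $m_n$ be as in statement (2). By \eqref{Ya}, \eqref{Y} and \eqref{decay},
\begin{equation}\label{tail}
w(t+t_n,x+m_n)\le C_Be^{\gamma c't/c}\qquad\text{for }x\in B,\ -t_n\le t\le t_B .
\end{equation}
Choose $c'$ with $\gamma c'/c>\alpha+\sigma$. By Lemma \ref{compact}, a subsequence converges to a continuous entire solution $v$, which satisfies \eqref{P}. By \eqref{upper}, \eqref{Yb} and \eqref{Y}, there are $T$ and $L$ such that
$$
v\le U^T+\e_0e^{-\sigma t}\quad\text{for }t\ge0,\qquad v\ge\beta\quad\text{for }t\le0,\ \eta\le-L .
$$
In particular $v>0$.

Fix $e\in\Lambda$ with $e\cdot\xi\ge3c$. By Lemma \ref{fast}, $S_{je}v$ is nondecreasing in $j\in\mathbb Z$. Letting $j\to\infty$ gives $v\le U^T$. Let $V=\lim_{j\to-\infty}S_{je}v\le v$. By \eqref{decay} and Lemma \ref{compact}, $V$ is a continuous entire solution. For each $m\in\Lambda$, Lemma \ref{fast} gives an integer $i$ with
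$$
S_{(j-i)e}v\le S_{je+m}v\le S_{(j+i)e}v\qquad\text{for all }j .
$$
So $V$ is $c$-periodic. Also $V\ge\beta$ for $\eta\le-L$, so $V-u^+\to0$ as $\eta\to-\infty$ by Lemma \ref{spread}. Thus $V$ is a wave, and a translate of $U$ by Theorem \ref{T2}(1). Since $V\le v\le U^T$, Theorem \ref{T2}(2) shows that $v$ is a translate of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $c=c^*$. We first prove (1) and (2).

Suppose that $c>c_0$, and take $Y=ct$. The wave $U$ is steep, so Proposition \ref{trap} gives (1) and $u\le CE$. By Lemma \ref{compact}, the sequences in (2) have convergent subsequences. The limits lie between two translates of $U$, and Theorem \ref{T2}(2) applies.

Suppose that $c=c_0$. By \eqref{Y}, we may replace $Y$ by its linear interpolation at the integers, which is Lipschitz and differs from $Y$ by a bounded amount. By Lemma \ref{special} and $w_t=\K w+g(x,w)$, $w_t$ has a positive lower bound on each set $\{|x\cdot\xi-Y(t)|\le L\}$ for large $t$. So Proposition \ref{FM} applies to $w$. For large $s$ we have $u_0\le\overline w_{s,\e_0}(0,\cdot)$. Since $c^*>0$, \eqref{Z} also gives $u(s,\cdot)\ge w(0,\cdot)$ for large $s$. Hence, for some $T$ and all $t\ge T$,
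$$
w(t-T,x)\le u(t,x)\le w(t+T,x)+\e_0e^{-\sigma t}\chi\big(x\cdot\xi-Y(t+T)\big).
$$
Thus $u$ inherits statement (1) and the bound \eqref{tail}. Its limits exist by Lemma \ref{compact}, and lie between two translates of $U$ by Lemma \ref{special}. Theorem \ref{T2}(2) gives (2).

For (3), we show that the convergence in (2) at $t=0$ is uniform in $x$. By (1), it suffices to do so on sets $\{|x\cdot\xi|\le L\}$. These are compact if $N=1$. In the other case, note that $\{m\cdot\xi:m\in\Lambda\}$ is discrete or dense. So for $\e,L'>0$ there is a finite set in $\Lambda$ which contains, for each $m\in\Lambda$ with $|m\cdot\xi|\le L'$, elements $m',m''$ with
$$
m'\cdot\xi\le m\cdot\xi\le m''\cdot\xi\le m'\cdot\xi+\e .
$$
By comparison, $u(t,x+m'')\le u(t,x+m)\le u(t,x+m')$. Since $\Psi$ is Lipschitz in $\eta$, uniform convergence follows from convergence on finitely many period cells. This proves (3), with $t+\tau(t)=Y(t)/c+O(1)$.

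Finally let $c>c_0$, so that $\tau(t)$ is bounded. In Proposition \ref{trap} we have $U=o(E)$ as $\eta\to\infty$. So for each small $\e$, that proposition and (3) give a time $t_\e$ with
$$
|u(t_\e,\cdot)-U(s,\cdot)|\le\e H_1(s,\cdot),\qquad s=t_\e+\tau(t_\e).
$$
By Proposition \ref{FM}, $|u(t,x)-U(t+\tau(t_\e),x)|\le C\e$ for all $t\ge t_\e$. Hence (3) holds with $\tau$ equal to a limit point of $\tau(t_\e)$ as $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorems \ref{T1} and \ref{T2}, $U$ is monotone. We use Proposition \ref{FM} with $H_0$. For large $s$, $u_0\le\overline U_{s,\e_0}(0,\cdot)$. For a lower bound, choose $t_1\ge1$ such that $u(t_1,\cdot)\ge u^+-\e_1$ on a half space. By \eqref{finite},
$$
u(t_1,x)\ge U(t_1-1,x)-C_\nu e^{-\nu x\cdot\xi}\qquad\text{for every }\nu>0 .
$$
By \eqref{H}, $U_t$ decays at most exponentially as $\eta\to\infty$. So $u(t_1,x)\ge U(t_1-2,x)$ for large $x\cdot\xi$. In the remaining strip $u(t_1,\cdot)\ge\kappa$, by Lemma \ref{pos}. With \eqref{eps1}, this gives $u(t_1,\cdot)\ge\underline U_{-s,\e_0}(0,\cdot)$ for large $s$. Therefore
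\begin{equation}\label{trap2}
U^{-T}-Ce^{-\sigma t}\le u\le U^T+Ce^{-\sigma t}1_{\{\eta\le C\}}
\end{equation}
for some $T$. If $m_n\cdot\xi\to\infty$, then by \eqref{decay}, Lemma \ref{compact} and Theorem \ref{T2}(2), a subsequence of $S_{m_n}u$ converges locally uniformly to some $U^\tau$. In view of \eqref{trap2}, it suffices to show that $\tau$ is always $0$.

Since $c>c_0$, there is an admissible $\mu$. Fix $\e>0$. For large $\eta$, the functions $u$ and $U^{\pm\e}$ are at most $\delta$. So Lemma \ref{max}(1) and the hypothesis on $u_0$ give
$$
U^{-\e}-C_\e E\le u\le U^\e+C_\e E\qquad\text{for }t\ge0 .
$$
The same bounds hold for $U^\tau$. If $d=|\tau|-\e>0$, they imply $U-U^{-d}\le CE$, and hence
$$
U=\sum_{j\ge0}\big(U^{-jd}-U^{-(j+1)d}\big)\le C'E .
$$
Then $U$ is steep, and Proposition \ref{trap} gives $c\le c^*$, a contradiction. So $|\tau|\le\e$ for every $\e>0$.
\end{proof}

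\end{document}
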